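\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Err}{\mathsf{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On which networks are information cascades fragile?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When everyone sees all earlier actions, a wrong information cascade is broken by a little diversity in tastes, or by a few players who act on their own information. The proofs rest on a public belief, which does not exist when different players see different parts of the past.

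We show that no public belief is needed. For every monotone decision rule that never wholly ignores the private signal, the state is learned on \emph{every} network in which the number of observed players tends to infinity, even if only the totals of the observed actions are seen. If the rule is noisy, this condition is also necessary. We prove the same characterization for any finite number of states with arbitrarily small payoff shocks, and for arbitrary graphs whose vertices act in random order. Finally, suppose that a small fraction $\eps$ of the players follow their signal and that each player observes $d$ others. We find the exact exponent of the long-run error on the worst network when $\eps \gg (\log d)/d$, and show that the best choice of $\eps$ gives an error of order $(\log d)/d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two restaurants stand side by side, and one of them is better. Diners arrive one at a time, each with an unreliable hunch about which it is. Suppose first that all past choices are recorded, in order, in a book by the door. After a few diners have made the same choice, the record outweighs any single hunch. From then on everyone copies it, whether or not it is right. This is the \emph{information cascade} of Banerjee~\cite{Ban} and of Bikhchandani, Hirshleifer, and Welch~\cite{BHW}.

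Such a cascade is easily broken. If an occasional diner does not read the book, or if tastes vary enough that some diners are always nearly undecided, then hunches keep leaking into the record. A reader knows exactly what each earlier diner saw. She can therefore subtract the effect of imitation, and what is left eventually identifies the better restaurant. Peres, R\'acz, Sly, and Stuhl~\cite{PRSS} determined how much leakage is optimal.

Now take away the book. Each diner only looks through the windows and counts the people inside, or asks her own acquaintances where they went. She does not know what those people saw. A restaurant with $70\%$ of the customers may be a good one with a modest reputation or a bad one with an excellent reputation, and a larger sample need not separate these explanations. Is a wrong cascade still broken? Which patterns of observation allow this?

We show that the answer depends on nothing but the number of people observed. For a broad class of behaviors, the truth is learned if and only if this number tends to infinity. We also determine how the long-run error depends on this number when it stays finite.

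\subsection{Model and main results}\label{sec:model}

The state $\theta\in\{0,1\}$ takes each value with positive probability. Players $t=1,2,\dots$ take actions $Z_t\in\{0,1\}$. As in~\cite{ADLO}, a \emph{network} is a sequence of independent random sets $B_t\subseteq\{1,\dots,t-1\}$, independent of $\theta$ and of all private information. Their laws are known, and they may be deterministic. Let $d_t:=|B_t|$. The network is \emph{growing} if $d_t\to\infty$ in probability.

Player $t$ sees an observation $O_t$. This is a function of $B_t$ and $(Z_i)_{i\in B_t}$ that tells her at least how many members of $B_t$ took each action. Her \emph{social belief} is $\nu_t:=\p(\theta=1\mid O_t)$. We say that \emph{learning occurs} if $\nu_t\to\theta$ in probability.

A player combines her social belief with her private signal, her tastes, and perhaps mistakes. We record only the result. A \emph{rule} is a pair of functions $\rho_0,\rho_1\colon[0,1]\to[0,1]$, and
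\[
 \p(Z_t=1\mid\cF_{t-1})=\rho_\theta(\nu_t),
\]
where $\cF_{t-1}$ is generated by $\theta$, all the neighborhoods, and $Z_1,\dots,Z_{t-1}$. The rule is
\begin{itemize}
\item \emph{monotone} if $\rho_0\le\rho_1$ and both functions are nondecreasing;
\item \emph{responsive} if $\Delta:=\rho_1-\rho_0$ has a positive lower bound on each compact subset of $(0,1)$;
\item \emph{noisy} if $\rho_0$ and $\rho_1$ are bounded away from $0$ and $1$.
\end{itemize}
Here is our main result.

\begin{theorem}\label{thm:main}
Under a monotone responsive rule, learning occurs on every growing network. If the rule is also noisy, then learning occurs on a network if and only if the network is growing.
\end{theorem}

If $\Delta(\nu)=0$ for some $\nu\in(0,1)$, then with prior $\nu$ the actions are independent of $\theta$ on every network. Hence \emph{a continuous monotone rule that learns from every prior on the complete network does so on every growing network}. Monotonicity cannot be dropped; see Appendix~\ref{app:mono}. The theorem covers the two standard ways of breaking cascades.

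\emph{Diverse tastes.} The private signals $X_t$ are i.i.d.\ given $\theta$, with distinct and mutually absolutely continuous laws in the two states. They may be arbitrarily weak. Write $\nu^X$ for the update of a belief $\nu$ by a signal $X$. A player chooses $1$ with probability $\Phi(\nu^X)$, where $\Phi$ is continuous and strictly increasing. This describes rational players whose private thresholds have distribution function $\Phi$, and also logit choice. The functions $\rho_\theta(\nu)=\E[\Phi(\nu^X)\mid\theta]$ are continuous and nondecreasing. With prior $\nu\in(0,1)$,
\[
 \nu(1-\nu)\Delta(\nu)=\mathrm{Cov}\bigl(\theta,\Phi(\nu^X)\bigr)=\mathrm{Cov}\bigl(\nu^X,\Phi(\nu^X)\bigr)>0 .
\]
So the rule is monotone and responsive. It is noisy if $\Phi(0)>0$ and $\Phi(1)<1$.

\emph{Revealers.} This is the model of~\cite{PRSS}, placed on a network. The prior is uniform, and $X_t\in\{0,1\}$ equals $\theta$ with probability $p\in(1/2,1)$, independently over $t$. Put $q:=1-p$ and $r:=p/q$. Let $Y_t$ be a most likely state given $(O_t,X_t)$; we call it the \emph{Bayesian guess}. With probability $\eps_t$, by an independent hidden coin, player $t$ is a \emph{revealer} and $Z_t=X_t$. Otherwise $Z_t=Y_t$. If $\eps_t\equiv\eps>0$ and ties are broken by the signal, the rule is monotone and noisy, and $\Delta\ge\eps(p-q)$.

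Our method also handles revealing probabilities that vanish, as in~\cite{PRSS}, or that are unknown, a case raised there as an open problem.

\begin{proposition}\label{prop:rev}
Consider the model with revealers.
\begin{enumerate}[(a)]
\item For every growing network there is a deterministic sequence $\eps_t\to0$ with $\p(Z_t\ne\theta)\to0$.
\item Let $(\eps_t)_{t\ge1}$ be a hidden random sequence with a known law, independent of the state, the signals, and the network, with values in $[\eps_-,\eps_+]\subseteq(0,1/2]$. If $\eps_+/\eps_-<p/q$, then learning occurs on every growing network. If $\eps_+/\eps_-=p/q$, then it can fail even on the complete network.
\end{enumerate}
\end{proposition}

\paragraph{Many states and actions.}
Now let the state space $\Theta$ and the action set $A$ be arbitrary finite sets, and let $\nu_t$ be the conditional law of $\theta$ given $O_t$. Given $\theta$, the signals are i.i.d.\ with law $\mu_\theta$. Player $t$ receives $u(a,\theta)+\xi_{t,a}$ from action $a$. The private shocks $\xi_t\in\mathbb R^A$ are i.i.d., integrable, and independent of everything else. Each player maximizes her expected payoff given $(O_t,X_t,\xi_t)$. Define
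\[
 V(\nu):=\E\max_{a\in A}\Bigl(\sum_\theta\nu(\theta)u(a,\theta)+\xi_a\Bigr),
\]
\[
 g(\nu):=\E V(\nu^X)-V(\nu),\qquad g^*(\nu):=\sum_\theta\nu(\theta)V(\delta_\theta)-V(\nu),
\]
where $X$ has law $\sum_\theta\nu(\theta)\mu_\theta$. Thus $g$ is the value of one signal and $g^*$ is the value of knowing the state.

\begin{theorem}\label{thm:general}
\begin{enumerate}[(a)]
\item Fix any growing network. The expected payoff of player $t$ converges to the full-information payoff $\E V(\delta_\theta)$, for every prior and every way of breaking ties, if and only if $g^*(\nu)=0$ whenever $g(\nu)=0$.
\item Suppose that $A=\Theta$, that $u(a,\theta)=\one_{\{a=\theta\}}$, that the laws $\mu_\theta$ are distinct, that the shocks have full support, and that the prior is not a point mass. Then $\nu_t\to\delta_\theta$ in probability if and only if the network is growing.
\end{enumerate}
\end{theorem}

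The shocks in (b) may be scaled down by any positive factor.

\paragraph{Random order.}
Return to two states and two actions, and let the players be the vertices of a finite graph. They act at i.i.d.\ uniform times $\tau_v\in(0,1)$, and $B_v$ consists of the neighbors of $v$ who act before her. The observation $O_v$ is as above, and it may also include any information about the identities and order of the players before $v$. An \emph{equilibrium} is a choice of the maps $O_v\mapsto\nu_v$ that agrees with Bayes' rule for the process it generates. The neighborhoods are now dependent, but the answer is the same.

\begin{theorem}\label{thm:order}
Fix a monotone responsive rule, a sequence of finite graphs $G_n$, and an equilibrium on each. If the degree of a uniformly chosen vertex of $G_n$ tends to infinity in probability, then
\[
 \frac1{|G_n|}\sum_{v\in G_n}\E|\nu_v-\theta|\to0 .
\]
For a noisy rule the converse also holds.
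\end{theorem}

\paragraph{Neighborhoods of fixed size.}
Our last result is quantitative. Call a network a \emph{$d$-network} if
\[
 \p(d_t\ge d\text{ and }\min B_t>K)\to1\qquad\text{for every }K.
\]
In the model with revealers and $\eps_t\equiv\eps\in(0,1]$, let
\[
 \Err(\eps,d):=\sup\,\limsup_{t\to\infty}\p(Y_t\ne\theta),
\]
where the supremum is over $d$-networks, observations $O_t$, and ways of breaking ties. The corresponding worst-case error of the actions $Z_t$ is $\eps q+(1-\eps)\Err(\eps,d)$.

\begin{theorem}\label{thm:rate}
Let $I:=p\log(p/q)-p+q$, and let $d\to\infty$.
\begin{enumerate}[(a)]
\item If $\eps\to0$ and $\eps d/\log d\to\infty$, then
\[
 \Err(\eps,d)=\exp\bigl(-(1+o(1))\,I\eps d\bigr).
\]
\item There is a constant $c=c(p)>0$ such that, for large $d$,
\[
 c\,\frac{\log d}{d}\le\inf_{0<\eps\le1}\bigl\{\eps q+(1-\eps)\Err(\eps,d)\bigr\}\le\Bigl(\frac qI+o(1)\Bigr)\frac{\log d}{d}.
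\]
\end{enumerate}
\end{theorem}

\subsection{Heuristic explanation of the results}\label{sec:heuristics}

Consider revealers with $\eps<1$, and a player with a very large neighborhood. If a fraction $F$ of her neighbors have a wrong Bayesian guess, then the fraction of wrong actions is close to $(1-\eps)F+\eps q$. Copying a random neighbor makes her inherit the noise. Suppose instead that she sees a fraction $m$ of ones and guesses $1$ with probability $(m-\eps/2)/(1-\eps)$, truncated to $[0,1]$. This would exactly undo the noise if revealers tossed fair coins. Since they do better than that, her error probability is about
\[
 \Bigl(F-\frac{\eps(1/2-q)}{1-\eps}\Bigr)^{+}\le(1-c)F
\]
for some $c>0$. This holds for each value of $F$, so the dependence among her neighbors is irrelevant. She may be unable to identify the state, but she improves on her neighbors by a fixed factor, and that is enough.

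For a general rule we replace the error probability by a loss built from the rule itself. The loss is a convex function of the frequency of an action, so that averaging over neighbors with different beliefs can only reduce it. It is also arranged so that the rule does strictly better than any behavior that ignores the signal.

For the exponent in Theorem~\ref{thm:rate}, note that the number of dissenters among $d$ members of a herd is roughly Poisson. Its mean is $q\eps d$ if the herd is right and $p\eps d$ if it is wrong. Seeing $p\eps d$ dissenters thus gives a likelihood ratio of about $e^{I\eps d}$ against the herd. If herds are wrong with probability much larger than $e^{-I\eps d}$, this typical observation overturns a wrong herd. If they are wrong much more rarely, it is dismissed as chance and the herd can last forever.

\subsection{Related work}\label{sec:related}

On the complete network the social belief is a martingale, and the sufficiency of responsiveness follows by the method of Smith and S{\o}rensen~\cite{SS}. Learning on that network was proved for diverse tastes by Goeree, Palfrey, and Rogers~\cite{GPR}, and for logit choice in~\cite{GPRM}. Revealers appear in the work of Bernardo and Welch~\cite{BW} and of Bohren~\cite{Boh}. Bohren finds a range of incorrect beliefs about their frequency under which learning survives; Proposition~\ref{prop:rev}(b) concerns correctly specified uncertainty instead. Peres et al.~\cite{PRSS} show that on the complete network the optimal error at time $t$ is of order $1/t$, and they find the constant. They ask about other behavioral models, more states, and unknown parameters. We address whether learning occurs in these settings, on general networks.

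For Bayesian players with identical preferences, Acemoglu, Dahleh, Lobel, and Ozdaglar~\cite{ADLO} characterize the networks on which learning occurs when signals are of unbounded strength. For bounded signals they give sufficient conditions that involve a special set of players whom later players observe. Their main tool is the \emph{improvement principle}: a player can copy a neighbor and then use her own signal. This idea also underlies the sampling models of Banerjee and Fudenberg~\cite{BF} and of Smith and S{\o}rensen~\cite{SS20}. Kartik, Lee, Liu, and Rappoport~\cite{KLLR} extend it to general states and actions. The condition in Theorem~\ref{thm:general}(a) is the analogue of theirs, and without shocks that statement is contained in their work. Shocks make it possible for the condition to hold with bounded signals, but they also make copying costly.

The closest work is that of Lobel and Sadler~\cite{LS}. They show that diverse tastes can defeat the improvement principle on sparse networks, and that they produce learning on dense networks with suitable additional structure. Cremin~\cite{Cre} distinguishes \emph{expanding sample sizes} from the stronger condition of \emph{expanding nested samples}. In those terms, Theorem~\ref{thm:main} says that for monotone rules no nesting is required. The necessity of growing neighborhoods under noise is elementary. To our knowledge, their sufficiency is new. Acemoglu, Makhdoumi, Malekian, and Ozdaglar~\cite{AMMO} obtain learning from summary statistics under conditions that separate the frequencies possible in different states, whereas here the ranges of $\rho_0$ and $\rho_1$ may coincide. Zhao~\cite{Zha} restores the improvement principle under selective sampling by correcting the observed frequencies before imitating, with identical preferences and a condition on signals that in the binary case means unbounded strength.

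Random order on a fixed graph was introduced by Bahar, Arieli, Smorodinsky, and Tennenholtz~\cite{BAST}. They, Arieli, Sandomirskiy, and Smorodinsky~\cite{ASS}, and Guo, Xiong, and Gao~\cite{GXG} construct particular graphs on which unperturbed Bayesian players learn. Large degrees do not suffice in that model, as the clique shows. Theorem~\ref{thm:order} does not settle the unperturbed problem, but it gives a complete answer after an arbitrarily small perturbation.

We borrow three devices. The loss in Section~\ref{sec:monotone} is a matching loss in the sense of~\cite{AHW}. The transport functional in Section~\ref{sec:shocks} is the generalized entropy of discrete choice theory; see~\cite{GS}. The use of a private signal to settle a disagreement between two samples, in Section~\ref{sec:ub}, comes from~\cite{BF}. Our lower bound is similar in spirit to Monz\'on's result~\cite{Mon} that aggregate uncertainty can sustain wrong herds under sampling.

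\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:general}, and~\ref{thm:order}}\label{sec:proofs}

We work with finite sets $\Theta$ and $A$. Write $\cP(A)$ for the set of probability vectors on $A$, and identify $\cP(\{0,1\})$ with $[0,1]$. Let $m_t\in\cP(A)$ be the conditional law of $Z_t$ given $\cF_{t-1}$.

A \emph{score} is a family $L=(L_\theta)_{\theta\in\Theta}$ of continuous convex functions from $\cP(A)$ to $[0,1]$. Given a score, put
\[
 H(\nu):=\min_{m\in\cP(A)}\sum_\theta\nu(\theta)L_\theta(m).
\]
For $c\in(0,1]$ and $\eta>0$, we say that player $t$ is \emph{$(c,\eta)$-contracting} if
\begin{equation}\label{eq:contract}
 \E[L_\theta(m_t)\mid O_t]\le(1-c)H(\nu_t)+c\eta .
\end{equation}
The left side can be smaller than $H(\nu_t)$ because $m_t$ depends on $\theta$. We state two lemmas and deduce Theorem~\ref{thm:main} before proving them.

\begin{lemma}\label{lem:improve}
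Fix a growing network, a score, $c\in(0,1]$, $\eta>0$, and $K\ge0$. There is a time $T$, depending only on these, with the following property. If $t>T$ and every player $i$ with $K<i<t$ is $(c,\eta)$-contracting, then $\E H(\nu_t)\le3\eta$.
\end{lemma}

\begin{lemma}\label{lem:score}
For every monotone rule there is a score such that, for all $\nu\in[0,1]$, we have $H(\nu)\le\min\{\nu,1-\nu\}$ and
\begin{equation}\label{eq:gain}
 \nu L_1(\rho_1(\nu))+(1-\nu)L_0(\rho_0(\nu))\le H(\nu)-\tfrac12\nu(1-\nu)\Delta(\nu).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the score of Lemma~\ref{lem:score}. For $\eta\in(0,1/2)$, let $c>0$ be the infimum of $\frac12\nu(1-\nu)\Delta(\nu)$ over $[\eta,1-\eta]$. Outside this interval $H\le\eta$. Therefore $\frac12\nu(1-\nu)\Delta(\nu)\ge c(H(\nu)-\eta)$ for all $\nu$, and by~\eqref{eq:gain} every player is $(c,\eta)$-contracting. As $\eta$ is arbitrary, Lemma~\ref{lem:improve} gives $\E H(\nu_t)\to0$.

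The function $H$ is concave and nonnegative, and $H(1/2)\ge\Delta(1/2)/8>0$ by~\eqref{eq:gain}. Hence $H(\nu)\ge2H(1/2)\min\{\nu,1-\nu\}$, and
\begin{equation}\label{eq:Htoerr}
 \E|\nu_t-\theta|=2\,\E[\nu_t(1-\nu_t)]\le\frac{\E H(\nu_t)}{H(1/2)}\to0 .
\end{equation}

For the converse, suppose that all coordinates of all $m_i$ are at least $\sigma>0$. Given the state and the neighborhoods, each profile of actions of at most $D$ players has probability in $[\sigma^D,1]$. Thus any value $o$ of $O_t$ with $d_t\le D$ satisfies
\begin{equation}\label{eq:converse}
 \p(O_t=o\mid\theta')\ge\sigma^D\,\p(O_t=o\mid\theta)
\end{equation}
for any two states $\theta,\theta'$ of positive probability. So on $\{d_t\le D\}$ the belief $\nu_t$ is bounded away from certainty, and learning forces $\p(d_t\le D)\to0$ for every $D$.
\end{proof}

\subsection{An improvement principle for frequencies}\label{sec:improve}

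\begin{proof}[Proof of Lemma~\ref{lem:improve}]
When $d_t\ge1$, let
\[
 \hat m_t:=\frac1{d_t}\sum_{i\in B_t}\delta_{Z_i},\qquad\bar m_t:=\frac1{d_t}\sum_{i\in B_t}m_i .
\]
Condition on all the neighborhoods. The vectors $\delta_{Z_i}-m_i$ are martingale differences with second moment at most $1$, so the conditional mean of $\|\hat m_t-\bar m_t\|_2^2$ is at most $1/d_t$. By Chebyshev's inequality and uniform continuity, the conditional mean of $|L_\theta(\hat m_t)-L_\theta(\bar m_t)|$ is at most $\omega(d_t)$, where $\omega\le1$ depends only on the score and decreases to $0$. Set $\omega(0):=1$, and let empty averages be $0$.

Since $\hat m_t$ is a function of $O_t$, the definition of $H$ gives $H(\nu_t)\le\E[L_\theta(\hat m_t)\mid O_t]$. By convexity, $L_\theta(\bar m_t)$ is at most the average of the $L_\theta(m_i)$. As $d_t$ is also a function of $O_t$, for every bounded $w\ge0$ we obtain
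\begin{equation}\label{eq:step}
 \E[w(d_t)H(\nu_t)]\le\E\Bigl[w(d_t)\Bigl(\frac1{d_t}\sum_{i\in B_t}L_\theta(m_i)+\omega(d_t)\Bigr)\Bigr].
\end{equation}

Let $K_0:=K$. Since the network is growing, we can choose $K_{j+1}>K_j$ so that
\[
 \E\bigl[\min\{1,K_j/d_t\}+\omega(d_t)\bigr]\le c\eta\qquad\text{for all }t>K_{j+1},
\]
where the minimum is read as $1$ when $d_t=0$. Call $t$ \emph{admissible} if all players $i$ with $K<i<t$ are $(c,\eta)$-contracting. We claim that $\E H(\nu_t)\le(1-c)^j+2\eta$ for every admissible $t>K_j$.

This is clear for $j=0$. Assume it for $j$, and let $t>K_{j+1}$ be admissible. Every $i$ with $K_j<i<t$ is admissible and contracting, so
\[
 \E L_\theta(m_i)\le(1-c)\bigl((1-c)^j+2\eta\bigr)+c\eta=(1-c)^{j+1}+2\eta-c\eta .
\]
For $i\le K_j$ we use $L_\theta\le1$. The set $B_t$ is independent of $(\theta,m_1,\dots,m_{t-1})$, so~\eqref{eq:step} with $w\equiv1$ proves the claim for $j+1$. Finally take $T=K_j$ with $(1-c)^j\le\eta$.
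\end{proof}

\subsection{A score for monotone rules}\label{sec:monotone}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Let $\bar\rho(\nu):=\nu\rho_1(\nu)+(1-\nu)\rho_0(\nu)$. Since $\rho_0$ and $\rho_1$ are nondecreasing,
\begin{equation}\label{eq:cross}
 \bar\rho(x)\ge\rho_0(\nu)+x\Delta(\nu)\ \text{ for }x\ge\nu,\qquad
 \bar\rho(x)\le\rho_0(\nu)+x\Delta(\nu)\ \text{ for }x\le\nu .
\end{equation}
In particular $\bar\rho$ is nondecreasing. Let $\psi(m)$ be the Lebesgue measure of $\{x\in[0,1]:\bar\rho(x)\le m\}$, and define
\[
 L_0(m):=\int_0^m\psi(y)\,dy,\qquad L_1(m):=\int_m^1(1-\psi(y))\,dy .
\]
As $\psi$ is nondecreasing with values in $[0,1]$, this is a score. Taking $m=0$ and $m=1$ shows that $H(\nu)\le\min\{\nu,1-\nu\}$.

Fix $\nu$. The derivative of $\nu L_1+(1-\nu)L_0$ is $\psi-\nu$ almost everywhere. It is nonpositive to the left of $\bar\rho(\nu)$ and nonnegative to the right, so the minimum defining $H(\nu)$ is attained at $\bar\rho(\nu)$. Hence $H(\nu)$ exceeds the left side of~\eqref{eq:gain} by
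\begin{equation}\label{eq:gap}
 \nu\int_{\bar\rho(\nu)}^{\rho_1(\nu)}(1-\psi(y))\,dy+(1-\nu)\int_{\rho_0(\nu)}^{\bar\rho(\nu)}\psi(y)\,dy .
\end{equation}
If $\Delta(\nu)=0$ we are done. Otherwise substitute $y=\rho_0(\nu)+s\Delta(\nu)$. By~\eqref{eq:cross}, we have $\psi(y)\le s$ for $s\ge\nu$ and $\psi(y)\ge s$ for $s\le\nu$. So~\eqref{eq:gap} is at least
\[
 \Delta(\nu)\Bigl(\nu\int_\nu^1(1-s)\,ds+(1-\nu)\int_0^\nu s\,ds\Bigr)=\tfrac12\nu(1-\nu)\Delta(\nu).\qedhere
\]
\end{proof}

\subsection{A score for payoff shocks}\label{sec:shocks}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) Suppose first that $g(\nu)=0<g^*(\nu)$, and take $\nu$ as the prior. A player with social belief $\nu$ loses nothing by ignoring her signal. If ties are broken so that she does ignore it, then by induction $\nu_t=\nu$ for all $t$. Every expected payoff is then $\E V(\delta_\theta)-g^*(\nu)$.

Now suppose that $g^*$ vanishes wherever $g$ does. For $m\in\cP(A)$, let $\Gamma(m)$ be the supremum of $\E\xi_Z$ over all couplings of a shock $\xi$ with an action $Z$ of law $m$. Mixing couplings shows that $\Gamma$ is concave. It is also continuous. Indeed, $Z$ can be changed into an action $Z'$ of law $m'$ with $\p(Z\ne Z')\le\|m-m'\|_1$, and this changes $\E\xi_Z$ by at most $2\E[\|\xi\|_\infty\one_{\{Z\ne Z'\}}]$, which is uniformly small by integrability. Define
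\[
 L_\theta(m):=V(\delta_\theta)-\sum_am(a)u(a,\theta)-\Gamma(m).
\]
Maximizing over $m$ and over couplings amounts to choosing the action freely as a function of $\xi$. Thus
\[
 \max_m\Bigl(\sum_{a,\theta}m(a)\nu(\theta)u(a,\theta)+\Gamma(m)\Bigr)=V(\nu).
\]
It follows that $L_\theta\ge0$ and $H=g^*$. Rescaling $u$ and $\xi$ by a common factor does not affect behavior, so we may assume that $L_\theta\le1$. Then $L$ is a score.

Given $\cF_{t-1}$, the pair $(\xi_t,Z_t)$ is one of the couplings in the definition of $\Gamma(m_t)$. Therefore
\[
 L_\theta(m_t)\le V(\delta_\theta)-\E[u(Z_t,\theta)+\xi_{t,Z_t}\mid\cF_{t-1}].
\]
The expected payoff of player $t$ given $O_t$ is $V(\nu_t)+g(\nu_t)$, so
\[
 \E[L_\theta(m_t)\mid O_t]\le g^*(\nu_t)-g(\nu_t).
\]
We have $0\le g\le g^*\le1$ by convexity of $V$. Both $g$ and $g^*$ are continuous, since $V(\nu)$ and $\E V(\nu^X)$ are suprema, over strategies, of linear functions of $\nu$ with uniformly bounded coefficients. Given $\eta>0$, let $c>0$ be the minimum of $g$ on the compact set $\{g^*\ge\eta\}$, or let $c=1$ if this set is empty. Then $g\ge c(g^*-\eta)$, so every player is $(c,\eta)$-contracting. By Lemma~\ref{lem:improve}, $\E g^*(\nu_t)\to0$. The expected payoff of player $t$ falls short of $\E V(\delta_\theta)$ by $\E[g^*(\nu_t)-g(\nu_t)]$, which therefore tends to $0$.

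(b) If $\nu\ne\nu'$, there are $a,b$ with $\nu(a)-\nu(b)>\nu'(a)-\nu'(b)$. For a nonempty open set of shocks, $a$ is the unique optimal action at $\nu$ and $b$ is the unique optimal action at $\nu'$. Hence $V$ is strictly convex, and $g^*$ vanishes exactly at the point masses. Moreover $g(\nu)=0$ forces $\nu^X=\nu$ almost surely. Since the $\mu_\theta$ are distinct, $\nu$ is then a point mass.

On a growing network the proof of (a) now gives $\E g^*(\nu_t)\to0$. By compactness, $\E[\nu_t(\theta)]=\E\|\nu_t\|_2^2\to1$. Conversely, full support implies that the coordinates of the $m_i$ are bounded below, so~\eqref{eq:converse} applies.
\end{proof}

\subsection{Random order}\label{sec:order}

The new difficulty is that an observed neighbor is known to have acted early, when she was poorly informed. We track this bias with a weight on arrival times.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
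The proofs of~\eqref{eq:converse} and~\eqref{eq:step} remain valid if we condition on all arrival times in place of the neighborhoods. In particular the converse holds.

For the direct part, take the score of Lemma~\ref{lem:score}. Fix $\eta\in(0,1/2)$, and let $c$ be as in the proof of Theorem~\ref{thm:main}, so that~\eqref{eq:contract} holds for all players. Write $H_v:=H(\nu_v)$ and $\ell_v:=L_\theta(m_v)$; both lie in $[0,1]$. For functions on $(0,1)$, define
\[
 \cK w(s):=\frac1{1-s}\int_s^1\frac{w(x)}x\,dx,\qquad w_0(s):=1-s,\qquad w_{j+1}:=\cK w_j .
\]
Since $\int_0^x(1-s)^{-2}ds=x/(1-x)$, the operator $\cK$ preserves $\int_0^1w(s)(1-s)^{-1}ds$. So each $w_j$ is continuous and nonnegative, and $\int_0^1w_j\le1$.

We claim that for each $w=w_j$ there is a bounded function $\zeta$, depending only on $w$ and the score, such that $\zeta(D)\to0$ as $D\to\infty$ and every vertex $v$ of degree $D\ge1$ satisfies
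\begin{align}
 \E[w(\tau_v)\ell_v]&\le(1-c)\E[w(\tau_v)H_v]+c\eta+\zeta(D),\label{eq:orderA}\\
 \E[w(\tau_v)H_v]&\le\frac1D\sum_{u\sim v}\E[\cK w(\tau_u)\ell_u]+\zeta(D).\label{eq:orderB}
\end{align}
We can approximate $w$ from below in $L^1$ by nonnegative Lipschitz functions with compact support in $(0,1)$. This changes the left sides by at most the $L^1$ error and only decreases the expectations on the right. So it suffices to treat such functions $w$.

Let $s_v:=d_v/D$. Given $\tau_v$, the variable $d_v$ is $\Bin(D,\tau_v)$, so $\E|s_v-\tau_v|\le D^{-1/2}$. We may therefore exchange $\tau_v$ and $s_v$ as arguments of $w(x)$ or of $w(x)/x$, at a cost of $O(D^{-1/2})$. As $s_v$ is a function of $O_v$, inequality~\eqref{eq:orderA} follows from~\eqref{eq:contract}. Since $w$ vanishes near $0$, inequality~\eqref{eq:step} gives
\[
 \E[w(\tau_v)H_v]\le\frac1D\sum_{u\sim v}\E\Bigl[\frac{w(\tau_v)}{\tau_v}\one_{\{\tau_u<\tau_v\}}\ell_u\Bigr]+o(1)
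\]
as $D\to\infty$, uniformly over graphs and equilibria. Condition on all arrival times except $\tau_v$, and on the event $\tau_v>\tau_u$. Then $\tau_v$ is uniform on $(\tau_u,1)$ and independent of $\ell_u$. So the term indexed by $u$ equals $\E[\cK w(\tau_u)\one_{\{\tau_u<\tau_v\}}\ell_u]$, and~\eqref{eq:orderB} follows.

Let $U_0,U_1,\dots$ be a simple random walk on $G_n$ from a uniform vertex, which stays put at isolated vertices, and let $P$ be its transition matrix. By reversibility, $P^j(v,u)\le P^j(u,v)$ whenever $\deg u\le D<\deg v$. Summing over such pairs gives
\[
 \p(\deg U_j\le D)\le2\,\p(\deg U_0\le D).
\]
Thus $\deg U_j\to\infty$ in probability for each fixed $j$. Put $\phi_j(v):=\E[w_j(\tau_v)H_v]\le1$. Applying~\eqref{eq:orderB} to $w_j$ and then~\eqref{eq:orderA} to $w_{j+1}$, we get
\[
 \E\phi_j(U_j)\le(1-c)\,\E\phi_{j+1}(U_{j+1})+c\eta+o(1)\qquad\text{as }n\to\infty .
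\]
Hence $\limsup_n\E\phi_0(U_0)\le(1-c)^k+\eta$ for every $k$. Letting $k\to\infty$ and then $\eta\to0$ shows that $\E\phi_0(U_0)\to0$. Finally $\E H_v\le\delta+\phi_0(v)/\delta$ for every $\delta>0$, and the inequality in~\eqref{eq:Htoerr} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

We again state the main estimates first.

\begin{lemma}\label{lem:rate}
Fix $\eta\in(0,(p-q)/4)$. There are positive constants $\eps_0,\Lambda_0,C_0,c_0$, depending only on $p$ and $\eta$, such that the following hold for $0<\eps\le\eps_0$.
\begin{enumerate}[(a)]
\item If $\eps d\ge\Lambda_0$, then $\Err(\eps,d)\le C_0e^{-I_\eta\eps d}$, where
\[
 I_\eta:=(p-3\eta)\log\frac{p-3\eta}q-(p-3\eta)+q>0 .
\]
\item Let $\lambda:=(1+2\eta)p\eps d$, and let $k$ be an integer such that
\begin{equation}\label{eq:k}
 \lambda\le k\le d/4\qquad\text{and}\qquad e^{-\lambda}(e\lambda/k)^k\le\eta q\eps .
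\end{equation}
Then $\Err(\eps,d)\ge c_0\min\{1,Q\}$, where
\[
 Q:=((1+\eta)r)^{-k}\exp\bigl((p-(1+\eta)q)\,\eps(d-k)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) The upper bound follows from Lemma~\ref{lem:rate}(a), because $I_\eta\to I$ as $\eta\to0$. For the lower bound take $k=\lceil(1+3\eta)p\eps d\rceil$. For some $c'=c'(p,\eta)>0$ we have $e^{-\lambda}(e\lambda/k)^k\le e^{-c'\eps d}=o(1/d)$, so~\eqref{eq:k} holds for large $d$. Moreover
\[
 -\frac{\log Q}{\eps d}\to(1+3\eta)p\log((1+\eta)r)-p+(1+\eta)q,
\]
and the right side tends to $I$ as $\eta\to0$.

(b) For the upper bound take $\eps=(\log d)/(I_\eta d)$, which gives $\Err(\eps,d)\le C_0/d$, and then let $\eta\to0$.

For the lower bound fix $\eta$ and let $k:=\lfloor(\log d)/(2\log(2r))\rfloor$. Since $\lambda\le2\eps d$, there is $c_1>0$ such that $e\lambda/k\le(2r)^{-4}$ whenever $d$ is large and $\eps\le c_1(\log d)/d$. For such $\eps$,
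\[
 (e\lambda/k)^k\le\frac{2e\eps d}k\,(2r)^{-4(k-1)}=O(\eps/d),
\]
so~\eqref{eq:k} holds for large $d$, uniformly in $\eps$. As $Q\ge(2r)^{-k}\ge d^{-1/2}$, we get $\Err(\eps,d)\ge c_0d^{-1/2}$. For larger $\eps$, the term $\eps q$ is already at least $c_1q(\log d)/d$.
\end{proof}

\subsection{An upper bound}\label{sec:ub}

\begin{proof}[Proof of Lemma~\ref{lem:rate}(a)]
Throughout, $\eps$ is small and $\eps d$ is large in terms of $p$ and $\eta$. Put
\[
 \gamma:=(p-3\eta)\eps,\qquad C:=4+\frac5{p-q},\qquad\chi(m):=\min\Bigl\{1,\frac{(m-\gamma)^+}{1-2\gamma}\Bigr\}.
\]
Note that $\chi(1-m)=1-\chi(m)$. We compare $Y_t$ with the following guess. A player who sees a fraction $m$ of ones draws two independent bits with mean $\chi(m)$, and takes the majority of these bits and her signal. If a fraction $W$ of the observed actions are wrong, this guess is wrong with probability $f(\chi(W))$, where
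\[
 f(x):=x^2+2qx(1-x)=x\bigl(1-(p-q)(1-x)\bigr).
\]
The function $f\circ\chi$ is nondecreasing and $4$-Lipschitz. By optimality, $\p(Y_t\ne\theta)$ is at most the error probability of this guess.

Fix $K$ and let $s:=\sup_{i>K}\p(Y_i\ne\theta)$. Condition on $B_t=B$, where $D:=|B|\ge d$ and $\min B>K$. This does not change the law of the earlier play. Define the following fractions of the members of $B$:
\begin{itemize}
\item $F$, those whose Bayesian guess is wrong, whether or not they are revealers;
\item $U_+$ and $U_-$, the revealers whose signal is right and wrong, respectively;
\item $S$, the revealers whose Bayesian guess is right.
\end{itemize}
Then $\E F\le s$, and
\[
 W\le F+U_-,\qquad 1-W=(1-F)-S+U_+ .
\]

If $F\le1-C\eps$, then $\chi(F+\gamma)\le(1+4\eps)F\le1-5\eps/(p-q)$. Therefore
\[
 f(\chi(W))\le(1+4\eps)(1-5\eps)F+4(U_--\gamma)^+\le(1-\eta\eps)F+4(U_--\gamma)^+ .
\]
Suppose instead that $F>1-C\eps$. If $U_+\ge(p-\eta)\eps$ and $S\le\eta\eps$, then $1-W\ge1-F+\gamma+\eta\eps$, and so
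\[
 f(\chi(W))\le1-\chi(1-W)\le F-\eta\eps\le(1-\eta\eps)F .
\]
Otherwise we use $f\le1\le(1-\eta\eps)F+(C+1)\eps$. Altogether,
\begin{equation}\label{eq:three}
 \E f(\chi(W))\le(1-\eta\eps)s+4\,\E(U_--\gamma)^++(C+1)\eps\bigl(\p(\mathcal E_1)+\p(\mathcal E_2)\bigr),
\end{equation}
where
\[
 \mathcal E_1:=\{F>1-C\eps,\ U_+<(p-\eta)\eps\},\qquad\mathcal E_2:=\{F>1-C\eps,\ S>\eta\eps\}.
\]
We bound the three error terms in turn. Some care is needed because members of $B$ may observe one another, so that $F$ depends on who is a revealer.

First, $DU_-$ is $\Bin(D,q\eps)$. Let $z:=\log((p-3\eta)/q)>0$. Using $x^+\le e^{zx}/z$, we get
\[
 \E(U_--\gamma)^+\le\frac1{zD}\exp\bigl(q\eps D(e^z-1)-z\gamma D\bigr)=\frac{e^{-I_\eta\eps D}}{zD}\le\eps e^{-I_\eta\eps d}.
\]

Second, let $n:=\lceil2C\eps D\rceil$. On $\mathcal E_1$, at least half of the first $n$ members of $B$ have a wrong Bayesian guess. By Markov's inequality this event has probability at most $2s$. The number of revealers with a right signal among the remaining members is independent of this event. It is $\Bin(D-n,p\eps)$, with mean at least $(p-\eta/2)\eps D$ and variance at most $\eps D$, and on $\mathcal E_1$ it is less than $(p-\eta)\eps D$. By Chebyshev's inequality,
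\[
 \p(\mathcal E_1)\le2s\cdot\frac4{\eta^2\eps D}\le\frac{\eta s}{2(C+1)} .
\]

Third, the coin that makes player $i$ a revealer is independent of $\theta$, $Y_i$, and all earlier play, taken together. So the coins of the successive members of $B$ with $Y_i=\theta$ form an initial segment of an i.i.d.\ sequence with mean $\eps$. On $\mathcal E_2$ this segment has fewer than $C\eps D$ terms and more than $\eta\eps D$ successes. The Chernoff bound gives
\[
 \p(\mathcal E_2)\le(eC\eps/\eta)^{\eta\eps D}\le e^{-I_\eta\eps d}.
\]

Thus the right side of~\eqref{eq:three} is at most $(1-\eta\eps/2)s+(C+5)\eps e^{-I_\eta\eps d}$. In a $d$-network, $B_t$ is of the form considered with probability tending to $1$. Let $t\to\infty$ and then $K\to\infty$. We find that $s_\infty:=\limsup_t\p(Y_t\ne\theta)$ satisfies
\[
 s_\infty\le(1-\eta\eps/2)s_\infty+(C+5)\eps e^{-I_\eta\eps d}.
\]
This proves the claim with $C_0=2(C+5)/\eta$.
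\end{proof}

\subsection{A lower bound}\label{sec:lb}

\begin{proof}[Proof of Lemma~\ref{lem:rate}(b)]
Write $\alpha:=q\eps$, $\beta:=p\eps$, and $\alpha':=(1+\eta)\alpha\le\beta$. Let $\p_i$ denote probability given $\theta=i$.

\emph{The network.} It starts with a committee of $h$ players who observe nobody and so follow their signals, where $h$ is odd. Let $M$ be their majority action, and let $\pi_h$ be the probability that $M\ne\theta$, which is the same in both states. We have $\pi_1=q$, $\pi_h\to0$, and $\pi_{h+2}\ge q^2\pi_h$. So we can choose $h$ such that $\pi:=\pi_h$ satisfies
\[
 q^2\min\Bigl\{q,\frac Q{16r}\Bigr\}\le\pi\le\min\Bigl\{q,\frac Q{16r}\Bigr\}.
\]
Let $\delta:=\min\{\pi/2,\alpha^d/(16r)\}$. The committee is followed by layers $n=1,2,\dots$ of finite sizes $N_n\ge d$, chosen so that $\exp(-2N_n\eta^2\beta^2)\le\delta2^{-n}$.

Each player in layer $1$ observes the whole committee. Her social odds in favor of $M$ are at least $r$, so $M$ is an optimal guess whatever her signal, and we break ties toward it. Each player in layer $n+1$ sees only the number of ones among $d$ distinct players chosen uniformly from layer $n$. These players break ties by their signal. This is a $d$-network.

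Say that an action or a guess \emph{dissents} if it differs from $M$. Given $\theta$ and all actions before layer $n$, the actions in layer $n$ are i.i.d. Let $y_n$ and $u_n$ be the corresponding conditional probabilities that a Bayesian guess and an action in layer $n$ dissent. Then $y_1=0$ and
\[
 u_n=(1-\eps)y_n+\alpha\one_{\{M=\theta\}}+\beta\one_{\{M\ne\theta\}} .
\]
Let $\mathcal A_n$ be the event that $y_1,\dots,y_n\le\eta\alpha$. On this event, $u_n\in[\alpha,\alpha']$ if $M=\theta$, and $u_n\in[\beta,(1+\eta)\beta]$ if $M\ne\theta$. We prove by induction that
\begin{equation}\label{eq:stable}
 \p_i(\mathcal A_n^c)\le\delta(1-2^{1-n})\qquad\text{for }i=0,1 .
\end{equation}
This holds for $n=1$. Assume it for $n$.

\emph{Up to $k$ dissenters are ignored.} Let $P_i(j)$ be the probability in state $i$ that a player in layer $n+1$ sees $j$ ones, and let $j\le k$. Since $\p_0(\{M=0\}\cap\mathcal A_n)\ge1/4$,
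\[
 P_0(j)\ge\frac14\binom dj\alpha^j(1-\alpha')^{d-j}.
\]
In state $1$ we split into the events $\{M=0\}\cap\mathcal A_n$, $\{M=1\}\cap\mathcal A_n$, and $\mathcal A_n^c$. This gives
\[
 P_1(j)\le\pi\binom dj((1+\eta)\beta)^j(1-\beta)^{d-j}+\binom dj(\alpha')^{d-j}+\delta .
\]
We have $(1-\beta)/(1-\alpha')\le e^{-(\beta-\alpha')}$ and $j\le k\le d/4$. For small $\eps$ we also have $\alpha'/(1-\alpha')\le4\alpha$ and $1-\alpha'\ge\alpha$. Hence, for small $\eps$,
\[
 \frac{P_1(j)}{P_0(j)}\le\frac{4\pi}Q+4(16\alpha)^{d/2}+4\delta\alpha^{-d}\le\frac3{4r}<\frac1r .
\]
So the Bayesian guess is $0$ whatever the signal. The same estimates hold with the two states exchanged. Thus a player in layer $n+1$ who sees at most $k$ dissenting actions has Bayesian guess $M$.

\emph{More than $k$ dissenters are rarely seen.} By Hoeffding's inequality, in either state, the probability that $\mathcal A_n$ occurs and more than a fraction $(1+2\eta)\beta$ of layer $n$ dissents is at most $\delta2^{-n}$. If at most this fraction dissents, then given the actions in layer $n$, the number of dissenters in a sample is hypergeometric with mean at most $\lambda$. The moment generating function of a hypergeometric variable is at most that of the binomial with the same sample size and mean~\cite[Theorem~4]{Hoe}. So the Chernoff bound and~\eqref{eq:k} give
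\[
 y_{n+1}\le e^{-\lambda}(e\lambda/k)^k\le\eta\alpha .
\]
This proves~\eqref{eq:stable} for $n+1$.

Consequently every player $t$ outside the committee has $\p(Y_t\ne\theta)\ge(\pi-\delta)(1-\eta\alpha)\ge\pi/4$, which proves the lemma.
\end{proof}

\section{Conclusions and future work}\label{sec:future}

Under monotone, responsive, and noisy behavior, wrong cascades disappear exactly on the networks whose neighborhoods grow. It does not matter who observes whom, or whether the order of the observed actions is known. Several quantitative questions remain open.

\begin{itemize}
\item \textbf{The minimax constant.} Theorem~\ref{thm:rate}(b) gives the order $(\log d)/d$, but our two bounds do not meet. When $\eps d$ is of order $\log d$, the rare players who see unusually many revealers can destabilize the wrong herd of Section~\ref{sec:lb}. Does this help on every network?

\item \textbf{Other rules at fixed degree.} With diverse tastes, $\Delta(\nu)$ vanishes as $\nu$ tends to $0$ or $1$, so the contraction weakens as beliefs become confident. What is the worst long-run error on a $d$-network?

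\item \textbf{Vanishing revealing probabilities.} The sequence in Proposition~\ref{prop:rev}(a) may decay very slowly. On a deterministic network, is it enough that $\sum_{i\in B_t}\eps_i\to\infty$? On which networks can the rate $1/t$ of~\cite{PRSS} be attained?
\end{itemize}

\appendix

\section{Auxiliary proofs}

\subsection{Proof of Proposition~\ref{prop:rev}}

Suppose that the revealing probabilities lie in $[\eps_-,\eps_+]\subseteq(0,1/2]$ and that $\eps_+/\eps_-<r$. If they are random, include them in every $\cF_t$; the proof of Lemma~\ref{lem:improve} is unchanged. Let $\gamma:=q\eps_+<1/4$ and $c:=p\eps_--\gamma>0$, and take the score
\[
 L_\theta(m):=\frac{(|m-\theta|-\gamma)^+}{2(1-2\gamma)} .
\]
We have $L_0+L_1\ge1/2$, and the pair $(L_0,L_1)$ equals $(0,1/2)$ at $m=\gamma$ and $(1/2,0)$ at $m=1-\gamma$. So $H(\nu)=\frac12\min\{\nu,1-\nu\}$.

Let $y:=\p(Y_t\ne\theta\mid\cF_{t-1})$. Then $|m_t-\theta|=(1-\eps_t)y+\eps_tq$. As a function of $y\in[0,1]$, the quantity $L_\theta(m_t)$ is convex, vanishes at $0$, and is at most $(1-c)/2$ at $1$. Therefore
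\[
 \E[L_\theta(m_t)\mid O_t]\le\frac{1-c}2\,\p(Y_t\ne\theta\mid O_t)\le(1-c)H(\nu_t).
\]
Thus player $t$ is $(c,\eta)$-contracting for every $\eta>0$, and this uses only the bounds on her own $\eps_t$. Lemma~\ref{lem:improve} gives the positive part of (b).

For (a), fix $b\in(1/r,1)$ and let $\eps^{(j)}:=b^j/2$ and $T_0:=0$. Let $T_{j+1}>T_j$ be a time given by Lemma~\ref{lem:improve} for $K=T_j$, $\eta=1/(j+1)$, and the score and constant $c$ belonging to the interval $[\eps^{(j+1)},\eps^{(j)}]$. Set $\eps_t:=\eps^{(j)}$ for $T_j<t\le T_{j+1}$. If $T_{j+1}<t\le T_{j+2}$, then all players $i$ with $T_j<i<t$ have $\eps_i$ in that interval. Hence
\[
 \p(Z_t\ne\theta)\le\eps_t+\E\min\{\nu_t,1-\nu_t\}\le\eps_t+\frac6{j+1},
\]
which tends to $0$.

For the negative part of (b), let $q\eps_+=p\eps_-=:s$. Everyone sees the whole history and breaks ties by her signal. Let $\eps_t\equiv\eps_-$ with probability $w$ and $\eps_t\equiv\eps_+$ otherwise, where $0<w/(1-w)<r-\sqrt r$. The first two players follow their signals. Suppose that both choose $1$.

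As long as the Bayesian guess is $1$ for both signals, each later action is $0$ with probability $s$ under either of the hypotheses $(\theta,\eps)=(0,\eps_-)$ and $(1,\eps_+)$. Let $R_t$ be the likelihood ratio of $Z_3,\dots,Z_t$ for i.i.d.\ zeros of probability $p\eps_+$ against i.i.d.\ zeros of probability $s$. During such a cascade, the social odds of state $0$ after time $t$ are at most
\[
 r^{-2}\Bigl(\frac w{1-w}+R_t\Bigr).
\]
This is less than $1/r$ if $R_t\le\sqrt r$, in which case the cascade continues. For i.i.d.\ zeros of probability $s$, the process $R_t$ is a nonnegative martingale with mean $1$. By the maximal inequality, it never exceeds $\sqrt r$ with probability at least $1-r^{-1/2}$. So with positive probability $\theta=0$ and $\nu_t>1/2$ for all $t\ge3$. \qed

\subsection{Monotonicity cannot be dropped}\label{app:mono}

The rule $\rho_\theta(\nu)=\frac12+\frac14(\theta-\nu)$ is responsive and noisy. We show that it fails to learn on some growing network. If it fails on the complete network, there is nothing to prove. Otherwise, for each $k$ there is a set $S_k$ of $k$ players of the complete network with $\sum_{i\in S_k}\E|\nu_i-\theta|\le1/k$. After the last member of $S_k$, insert a new player who observes $S_k$ and is observed by nobody. The resulting network is growing.

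Generate the actions as $Z_i=\one_{\{U_i\le\rho_\theta(\nu_i)\}}$ with independent uniform variables $U_i$. With probability at least $1-1/k$, the actions in $S_k$ coincide with the bits $\one_{\{U_i\le1/2\}}$, which are independent of $\theta$. So the inserted players do not learn the state.

\end{document}
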